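\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Pcal}{\mathcal P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\eR}{\mathbb R}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nuc}{\nu_{\mathrm{crit}}}
\DeclareMathOperator{\cone}{cone}

\title{The exact threshold for the giant component\\ in a hyperbolic model of complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
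\maketitle

\begin{abstract}
The hyperbolic random graph of Krioukov et al.\ has two parameters, $\alpha$ and $\nu$. Fountoulakis and M\"uller showed that the proportion of vertices in its largest component converges to a constant $c(\alpha,\nu)$, and that on the line $\alpha=1$ this constant becomes positive at some finite value $\nuc$. We prove that $\nuc=\pi\sqrt2$, which corresponds to average degree $8\sqrt2$. We also prove their conjecture that $c(1,\nuc)>0$, so the phase transition is discontinuous. Finally, we answer their question on the differentiability of $c$: it is infinitely differentiable off the ray $\{1\}\times[\pi\sqrt2,\infty)$ and discontinuous at every point of that ray. The critical value comes from a recursion for a homogeneous Poisson process in the plane, in which two points are joined when their determinant is less than one in absolute value.

\medskip\noindent
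\texttt{keywords}: random graphs, hyperbolic plane, giant component, critical value, discontinuous phase transition

\noindent
\emph{2010 AMS Subj. Class.}: 05C80, 05C82; 60D05, 82B43
\end{abstract}

\section{Introduction}

Once a random graph is known to have a phase transition, two basic questions are where the transition lies and what happens exactly there. For graphs built on a geometric point process, the first question rarely has an explicit answer. In this paper we answer both for the hyperbolic random graph of Krioukov et al.~\cite{Krioukov}, a standard model for networks that combine power-law degrees with clustering.

The degree exponent of the model is $2\alpha+1$ when $\alpha>\frac12$, and the average degree is proportional to $\nu$~\cite{GPP}. Bode, Fountoulakis and M\"uller~\cite{BFM} showed that there is a giant component when $\alpha<1$ and none when $\alpha>1$, and that for $\alpha=1$ the answer depends on $\nu$. Fountoulakis and M\"uller~\cite{FM} then proved a law of large numbers for the largest component, together with the existence of a critical value $\nuc$ for $\alpha=1$. Only crude bounds on this value were available; for instance, the results of~\cite{BFM} place it between $\pi/8$ and $20\pi$. Later work found the order of the second largest component for $\frac12<\alpha<1$~\cite{KM} and the exponent of the largest component for $\alpha>1$~\cite{DM}. To our knowledge, both the value of $\nuc$ and the behaviour at $\nuc$ have remained open.

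For $\alpha=1$ the model resembles one-dimensional long-range percolation with inverse-square decay. With independent edges, that model percolates at its critical point, by a theorem of Aizenman and Newman~\cite{AN}. Their theorem does not apply when edges are made dependent by vertex weights. For one such model, with a different connection rule from ours, Gracar and Lees~\cite{GL} recently proved that the critical value lies in $[1,31]$ and left open whether the transition is discontinuous.

\subsection{The KPKVB model and its continuum limit}

Fix $\alpha,\nu>0$ and put $R:=2\log(N/\nu)$. Take $N$ independent points in a disk of radius $R$ in the hyperbolic plane. Each has a uniform angle and an independent radius with distribution function $(\cosh(\alpha r)-1)/(\cosh(\alpha R)-1)$. Joining all pairs at distance at most $R$ gives the KPKVB graph $G(N;\alpha,\nu)$. Its two largest components are denoted by $\mathscr C_{(1)}$ and $\mathscr C_{(2)}$.

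The following continuum model was introduced in~\cite{FM}. For a countable set $P\subseteq\eR\times[0,\infty)$, the graph $\Gamma(P)$ has vertex set $P$, and
\[
(x,y)\sim(x',y')\quad\Longleftrightarrow\quad |x-x'|<e^{(y+y')/2}.
\]
Let $\Pcal_{\alpha,\lambda}$ be a Poisson process on $\eR\times[0,\infty)$ with intensity $\lambda e^{-\alpha y}$. Let $\theta(y;\alpha,\lambda)$ be the probability that $(0,y)$ lies in an infinite component of $\Gamma(\Pcal_{\alpha,\lambda}\cup\{(0,y)\})$. Set
\begin{equation}\label{eq:c}
c(\alpha,\nu):=\int_0^\infty\theta(y;\alpha,\nu\alpha/\pi)\,\alpha e^{-\alpha y}\dd y\quad\text{if }\alpha\le1,
\qquad c(\alpha,\nu):=0\quad\text{if }\alpha>1.
\end{equation}

\begin{theorem}[\cite{FM}]\label{thm:FM}
For all $\alpha,\nu>0$ we have $|\mathscr C_{(1)}|/N\to c(\alpha,\nu)$ and $|\mathscr C_{(2)}|/N\to0$ in probability. Here $c>0$ whenever $\alpha<1$, and $c=1$ exactly when $\alpha\le\frac12$. There is $\nuc\in(0,\infty)$ such that $c(1,\nu)=0$ for $\nu<\nuc$ and $c(1,\nu)>0$ for $\nu>\nuc$. The function $c$ is continuous off $\{1\}\times[\nuc,\infty)$.
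\end{theorem}

\subsection{Results}

Two problems are posed in~\cite{FM}: the conjecture that $c(1,\nuc)>0$, and the question of where $c$ is differentiable. We settle both, and we determine $\nuc$.

\begin{theorem}\label{thm:main}
The function $c$ has the following properties.
\begin{enumerate}
\item $c(1,\nu)>0$ if and only if $\nu\ge\pi\sqrt2$. That is, $\nuc=\pi\sqrt2$ and $c(1,\nuc)>0$.
\item $c$ is infinitely differentiable on $(0,\infty)^2\setminus\big(\{1\}\times[\pi\sqrt2,\infty)\big)$, and it is discontinuous at every point of $\{1\}\times[\pi\sqrt2,\infty)$.
\item $\nu\mapsto c(1,\nu)$ is infinitely differentiable on $(\pi\sqrt2,\infty)$.
\end{enumerate}
\end{theorem}

For $\alpha=1$ the average degree tends to $8\nu/\pi$~\cite{GPP}. So at degree exponent $3$ there is a giant component exactly when the limiting average degree is at least $8\sqrt2$.

\subsubsection*{Notation}
We write $x(p)$ and $y(p)$ for the coordinates of $p\in\eR\times[0,\infty)$ and call $y(p)$ its \emph{height}. The letters $K$ and $\kappa$ denote positive constants that may change from line to line. We use the Mecke formula~\cite[Theorem 4.1]{LP}: if $\Pcal$ is a Poisson process with intensity measure $\mu$ and $F\ge0$ is measurable, then $\Ee\sum_{p\in\Pcal}F(p,\Pcal)=\int\Ee F(p,\Pcal\cup\{p\})\dd\mu(p)$.

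\subsubsection*{Tools and outline}
In Section~\ref{sec:summits} we bound $\theta$ in terms of the probability that a vertex is the highest one in its component.

In Section~\ref{sec:critical} we take $\alpha=1$ and change coordinates, so that the Poisson process becomes homogeneous and adjacency is decided by a determinant. This is the classical description of horocycles by vectors, with the determinant as Penner's $\lambda$-length~\cite{Penner}. A vertex is highest in its component only if the point set can be split on each side of it. We analyse such a splitting by taking one step along a convex hull, in the spirit of Groeneboom's description of Poisson hulls by empty triangles~\cite{Groeneboom}. In our setting each step has a second empty triangle, and the steps have total weight exactly $2/\lambda^2$. This gives the critical value $\lambda=\sqrt2$. At that value a splitting survives $n$ scales with probability $O(1/n)$, as for a critical branching process. A finite component needs two independent splittings, and the convergence of $\sum n^{-2}$, with room to spare, gives percolation.

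In Section~\ref{sec:smooth} we prove smoothness by bounding finite differences of $c$. The key point is that even a very large finite component is cut off by an empty region of small measure.

\section{Summits in the continuum model}\label{sec:summits}

Let $0<\alpha\le1$. The following observation (compare~\cite[Section 2]{FM}) is immediate from the definition of $\Gamma$:
\begin{equation}\label{eq:dom}
\text{if $p\sim p'$, $x(p'')$ is between $x(p)$ and $x(p')$, and $y(p'')\ge y(p')$, then $p\sim p''$.}
\end{equation}
In particular, a component cannot have vertices on both sides of a vertex that is higher than all of its own.

Call a vertex a \emph{summit} if no vertex of its component is higher. Almost surely, $\Pcal_{\alpha,\lambda}$ has finitely many points in each vertical strip of bounded width, and it has arbitrarily high points on both sides of each such strip. So a component is finite if and only if it has a summit.

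Let $q(y)=q(y;\alpha,\lambda)$ be the probability that $(0,y)$ is a summit of $\Gamma(\Pcal_{\alpha,\lambda}\cup\{(0,y)\})$. A summit has no higher neighbour. Computing the expected number of higher neighbours gives, for $\alpha>\frac12$,
\begin{equation}\label{eq:qeasy}
q(y)\le\exp\Big(-\frac{2\lambda\, e^{(1-\alpha)y}}{\alpha-\frac12}\Big).
\end{equation}

\begin{lemma}\label{lem:summit}
Let $o=(0,y_0)$ and $H\ge y_0$. The probability that the component of $o$ in $\Gamma(\Pcal_{\alpha,\lambda}\cup\{o\})$ is finite and has a vertex higher than $H$ is at most $8\int_H^\infty q(y)^{3/4}\dd y$. Consequently
\[
q(y_0)\le1-\theta(y_0;\alpha,\lambda)\le q(y_0)+8\int_{y_0}^\infty q(y)^{3/4}\dd y .
\]
\end{lemma}

\begin{proof}
On the event in question, the component has a summit $(x,y)\in\Pcal_{\alpha,\lambda}$ with $y>H$. This point is also a summit of $\Gamma(\Pcal_{\alpha,\lambda})$, and no higher point has its $x$-coordinate between $0$ and $x$. By the Mecke formula, the probability is at most
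\[
\int_H^\infty\!\!\int_\eR\lambda e^{-\alpha y}\min\big\{q(y),\exp(-\lambda|x|e^{-\alpha y}/\alpha)\big\}\dd x\dd y
=2\alpha\int_H^\infty\!\!\int_0^\infty\min\{q(y),e^{-t}\}\dd t\dd y .
\]
Now use $\min\{q,e^{-t}\}\le q^{3/4}e^{-t/4}$. For the last assertion take $H=y_0$.
\end{proof}

\section{The critical value: proof of Theorem~\ref{thm:main}(i)}\label{sec:critical}

Throughout this section $\alpha=1$, so that $\lambda=\nu/\pi$.

\subsection{A homogeneous model}

For $v=(s,t)$ and $v'=(s',t')$ in $\eR^2$, write $[v,v']:=st'-ts'$ and $\|v\|:=|s|+|t|$. If $[z,z']>0$, let $\cone(z,z'):=\{\sigma z+\tau z':\sigma,\tau>0\}$. Let $e_1,e_2$ be the standard basis, so that $Q:=\cone(e_1,e_2)$ is the open quadrant.

We say that a finite set $P$ \emph{splits} the pair $(z,z')$ if $\{z,z'\}\cup(P\cap\cone(z,z'))$ has a partition $(V_1,V_2)$ with
\[
z\in V_1,\qquad z'\in V_2,\qquad [v,v']\ge1\quad\text{for all }v\in V_1,\ v'\in V_2 .
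\]
Such a partition is called a \emph{splitting}. In a splitting, $V_1$ precedes $V_2$ in the anticlockwise order. So if there is any splitting, there is a \emph{first} one, whose $V_1$ is contained in that of every other. If $P$ splits a pair, then so does every subset of $P$.

Let $\Pi$ be a Poisson process of intensity $2\lambda$ on $Q$. Put $\Delta_T:=\{v\in Q:\|v\|\le T\}$ and
\[
u(T):=\Pee\big(\Pi\cap\Delta_T\text{ splits }(e_1,e_2)\big),\qquad u(\infty):=\lim_{T\to\infty}u(T).
\]
The function $u$ is positive on $(0,\infty)$, and it is non-increasing in both $T$ and $\lambda$. Linear maps of determinant one preserve area and $[\cdot,\cdot]$. Hence, if $z,z'$ lie in the closed quadrant and $[z,z']=1$, then
\begin{equation}\label{eq:frame}
u\Big(\frac T{\min\{\|z\|,\|z'\|\}}\Big)\le\Pee\big(\Pi\cap\Delta_T\text{ splits }(z,z')\big)\le u\Big(\frac T{\max\{\|z\|,\|z'\|\}}\Big).
\end{equation}
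The next lemma links $u$ to the continuum model.

\begin{lemma}\label{lem:link}
For all $h\ge0$ we have $u(\infty)^2\le q(h;1,\lambda)\le u(e^{h/2})^2$.
\end{lemma}

\begin{proof}
Let $o=(0,h)$, and let $q_+(h)$ be the probability that $o$ is a summit when only the points with $x>0$ are kept. Consider a shortest path $o=p_0,p_1,\dots,p_n$ from $o$ to a higher point. If $p_i$ and $p_{i+1}$ were on opposite sides of $o$ for some $i\ge1$, then~\eqref{eq:dom} would give $o\sim p_{i+1}$, and the path could be shortened. So the path stays on one side of $o$. The two sides are independent, and therefore $q(h)=q_+(h)^2$.

Define $\Phi(x,y):=(e^{(h-y)/2},\,xe^{-(h+y)/2})$. Then $\Phi(o)=e_1$ and
\[
[\Phi(x,y),\Phi(x',y')]=(x'-x)\,e^{-(y+y')/2}.
\]
The Jacobian of $\Phi$ has absolute value $\frac12e^{-y}$. So the points of $\Pcal_{1,\lambda}$ with $x>0$ are mapped to a copy of $\Pi\cap\{s\le e^{h/2}\}$, and adjacency becomes the relation $|[v,v']|<1$. Add $e_2$ as a vertex under the same rule. Its neighbours are the points with $s<1$, which are the images of the points higher than $o$. Thus $q_+(h)$ is the probability that there is no path from $e_1$ to $e_2$.

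With probability $u(\infty)$, the set $\Pi\cap\Delta_T$ splits $(e_1,e_2)$ for every $T$, and then there is no such path. This proves the lower bound.

Conversely, suppose there is no such path, and let $T=e^{h/2}$. Let $C$ be the component of $e_1$ in the graph on $\{e_1,e_2\}\cup(\Pi\cap\Delta_T)$. Let $V_1$ consist of all vertices up to and including the last vertex of $C$ in the anticlockwise order, and let $V_2$ consist of the others. Fix $v'\in V_2$. For $v\in C$ we have $[v,v']\ge1$, since $v$ and $v'$ are not adjacent. Any $v\in V_1\setminus C$ can be written as $\sigma z+\tau z'$ with $\sigma,\tau>0$, where $zz'$ is an edge of $C$ with $0<[z,z']<1$. Since $1\le[v,z']=\sigma[z,z']$, we have $\sigma>1$, and so $[v,v']\ge\sigma[z,v']\ge1$. Thus $(V_1,V_2)$ is a splitting, and $q_+(h)\le u(T)$.
\end{proof}

\subsection{A recursion for splittings}

Every $z\in Q$ with first coordinate greater than $1$ has a unique representation
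\[
z=(1+ab,\,a)=e_1+aw,\qquad w=(b,1),\qquad a,b>0 .
\]
Note that $[e_1,w]=[z,w]=1$ and $[e_1,z]=a$. The rays through $z$ and $w$ cut $Q$ into $\cone(e_1,z)$, $\cone(z,w)$ and $\cone(w,e_2)$. In the first and last of these we consider
\[
\Lambda_1:=\{v\in\cone(e_1,z):[v,w]<1\},\qquad
\Lambda_2:=\{v\in\cone(w,e_2):[e_1,v]<1\}.
\]
These are the open triangles with corners $0,e_1,z$ and $0,w,e_2$. Their areas are $a/2$ and $b/2$. We call such a point $z\in P$ a \emph{pivot} of $P$ if
\begin{itemize}
\item[{\bf(p-i)}] $P$ has no point in $\Lambda_1\cup\Lambda_2$;
\item[{\bf(p-ii)}] $P$ does not split $(e_1,z)$;
\item[{\bf(p-iii)}] $P$ splits $(z,w)$.
\end{itemize}
In the next lemma, \emph{generic} means that no point of $P$ has first coordinate $1$, no two points have the same $b$, and no point lies on the ray through another point or through the $w$ of another point. Poisson samples are almost surely generic.

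\begin{lemma}\label{lem:pivot}
Let $P\subseteq Q$ be finite and generic.
\begin{enumerate}
\item If $P$ splits $(e_1,e_2)$, then $P$ has a pivot or $P$ has no point $(s,t)$ with $t<1$.
\item If $P$ has a pivot, then $P$ splits $(e_1,e_2)$ and the pivot is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(V_1,V_2)$ be the first splitting. If $V_1=\{e_1\}$, then $t=[e_1,v]\ge1$ for all $v=(s,t)\in P$. Otherwise, every $v\in V_1\setminus\{e_1\}$ has first coordinate $[v,e_2]>1$. Let $z$ be the one with the least $b$. For $v=(1+a'b',a')$ we have $[v,w]=1+a'(b'-b)$, so
\begin{equation}\label{eq:support}
[v,w]\ge1\qquad\text{for all }v\in V_1 .
\end{equation}
We check that $z$ is a pivot. The points of $P$ in $\cone(e_1,z)$ belong to $V_1$, so they avoid $\Lambda_1$. The points of $P$ in $\cone(w,e_2)$ have $[v,w]<0$. So they belong to $V_2$, and hence avoid $\Lambda_2$. This gives (p-i). Restrict the splitting to $\cone(z,w)$, and add $z$ to the first class and $w$ to the second. By~\eqref{eq:support} this gives (p-iii).

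For (p-ii), suppose that $(V_1',V_2')$ is a splitting of $(e_1,z)$. Then $V_1'$ is a proper subset of $V_1$. Take $v\in V_1'$ and $v'\in(P\cup\{e_2\})\setminus V_1'$. If $v'\in V_2'\cup V_2$, then $[v,v']\ge1$. Otherwise $v'\in V_1\cap\cone(z,w)$, so $v'=\sigma z+\tau w$ with $\sigma=[v',w]\ge1$ and $\tau>0$. Then $[v,v']=\sigma[v,z]+\tau[v,w]\ge1$. So $V_1'$ is the first class of a splitting of $(e_1,e_2)$, which contradicts the minimality of $V_1$.

(ii) Let $z$ be a pivot and let $(V_1',V_2')$ be a splitting of $(z,w)$. Put
\[
V_1:=\{e_1\}\cup\big(P\cap\cone(e_1,z)\big)\cup V_1',\qquad
V_2:=\{e_2\}\cup\big(P\cap\cone(w,e_2)\big)\cup\big(V_2'\setminus\{w\}\big).
\]
Property~\eqref{eq:support} holds, by (p-i) and because $w\in V_2'$. Take $v\in V_1$ and $v'\in V_2$. We show that $[v,v']\ge1$.
\begin{itemize}
\item If $v'\notin V_2'$, then $v'=\sigma w-\tau e_1$ with $\tau>0$, and $\sigma=[e_1,v']\ge1$ by (p-i). So $[v,v']=\sigma[v,w]+\tau[e_1,v]\ge1$.
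\item If $v'\in V_2'$ and $v\notin V_1'$, then $v=\sigma z-\tau w$ with $\tau>0$ and $\sigma=[v,w]\ge1$. So $[v,v']=\sigma[z,v']+\tau[v',w]\ge1$.
\item If $v'\in V_2'$ and $v\in V_1'$, the inequality holds by assumption.
\end{itemize}
Thus $(V_1,V_2)$ is a splitting of $(e_1,e_2)$. Let $V_1^*\subseteq V_1$ be the first class of the first splitting. It contains $z$, since otherwise that splitting would restrict to a splitting of $(e_1,z)$. By~\eqref{eq:support}, $z$ is the point of $V_1^*\setminus\{e_1\}$ with the least $b$. This determines $z$.
\end{proof}

We now count pivots. Let $A$ and $B$ be independent random variables on $(0,\infty)$ with densities $\lambda^2ae^{-\lambda a}$ and $\lambda e^{-\lambda b}$, and put
\[
m:=2/\lambda^2 .
\]
With $z,w,\Lambda_1$ determined by $(a,b)$ as above, define
\begin{align*}
\phi_T(a,b)&:=\Pee\big((\Pi\cap\Delta_T)\setminus\Lambda_1\text{ does not split }(e_1,z)\big),\\
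\psi_T(a,b)&:=\Pee\big(\Pi\cap\Delta_T\text{ splits }(z,w)\big).
\end{align*}
The norms $\|z\|=1+a+ab$ and $\|w\|=1+b$ both lie between $1$ and $(1+a)(1+b)$. So~\eqref{eq:frame} gives
\begin{equation}\label{eq:psi}
u(T)\le\psi_T(a,b)\le u\Big(\frac T{(1+a)(1+b)}\Big).
\end{equation}
If $a\ge1$, then any set that splits $(e_1,z/a)$ also splits $(e_1,z)$. Since $[e_1,z/a]=1$ and $\|z/a\|\ge1$, we get from~\eqref{eq:frame} that
\begin{equation}\label{eq:phi}
\phi_T(a,b)\le1-u(T)\one_{\{a\ge1\}} .
\end{equation}

\begin{lemma}\label{lem:rec}
For $T\ge1$ we have $\rho(T)\le u(T)\le\rho(T)+e^{-\lambda(T-1)}$, where
\[
\rho(T):=m\,\Ee\big[\one_{\{1+A+AB\le T,\ 1+B\le T\}}\,\phi_T(A,B)\,\psi_T(A,B)\big].
\]
\end{lemma}

\begin{proof}
Suppose $\|z\|,\|w\|\le T$, so that $\Lambda_1,\Lambda_2\subseteq\Delta_T$. The three cones are disjoint, so the probability that $z$ is a pivot of $(\Pi\cap\Delta_T)\cup\{z\}$ is $e^{-\lambda a}\phi_T(a,b)\cdot\psi_T(a,b)\cdot e^{-\lambda b}$. Also $\dd z=a\dd a\dd b$, and $2\lambda a e^{-\lambda a-\lambda b}$ is $m$ times the density of $(A,B)$. By the Mecke formula, $\rho(T)$ is the expected number of pivots of $\Pi\cap\Delta_T$ with $b\le T-1$. The lower bound now follows from Lemma~\ref{lem:pivot}(ii).

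Suppose that $\Pi\cap\Delta_T$ splits $(e_1,e_2)$ but has no pivot with $b\le T-1$. By Lemma~\ref{lem:pivot}(i), the open triangle with corners $0$, $(T-1,1)$ and $e_2$ contains no point of $\Pi$. This has probability $e^{-\lambda(T-1)}$.
\end{proof}

\subsection{The behaviour of $u$}

We begin with the case $m>1$.

\begin{lemma}\label{lem:sub}
If $\lambda<\sqrt2$, then $u(\infty)>0$.
\end{lemma}

\begin{proof}
Combining $\rho(T)\le u(T)$ with $\psi_T\ge u(T)>0$ gives
\[
m\,\Ee\big[\one_{\{1+A+AB\le T,\ 1+B\le T\}}\,\phi_T(A,B)\big]\le1 .
\]
Suppose that $u(\infty)=0$. We show that then $\phi_T(a,b)\to1$ for all $a,b$. By dominated convergence this gives $m\le1$, a contradiction.

If $a<1$, then $(e_1,z)$ is never split and $\phi_T=1$. So let $a\ge1$, and apply the linear map that sends $(e_1,z/a)$ to $(e_1,e_2)$. It sends $\Lambda_1$ to the open triangle $\Lambda$ with corners $0,e_1,ae_2$. With $T':=T/\|z/a\|$ we get
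\[
1-\phi_T(a,b)\le\Pee\big((\Pi\cap\Delta_{T'})\setminus\Lambda\text{ splits }(e_1,ae_2)\big).
\]
Fix $M>a$ and put
\[
Z:=(0,1)\times(0,M),\qquad Z':=\{(s,t):s<1/a,\ a<t<Ms\}.
\]
Then $\Lambda\subseteq Z$ and $Z'\cap\Lambda=\emptyset$, and $Z'\subseteq\Delta_{T'}$ for large $T$. Suppose that there is a splitting $(V_1,V_2)$ as in the bound above, and that $\Pi$ has a point $v\in Z'$. Since $[v,ae_2]<1$, this point is in $V_2$. So all points of $V_1$ satisfy $t<Ms$, and those with $s<1$ lie in $Z$. It follows that $(\Pi\cap\Delta_{T'})\setminus Z$ splits $(e_1,e_2)$.

This last event is independent of $\{\Pi\cap Z=\emptyset\}$, so its probability is at most $e^{2\lambda M}u(T')$, which tends to $0$. Hence $\limsup_T(1-\phi_T(a,b))\le e^{-2\lambda\,\mathrm{area}(Z')}$. The area of $Z'$ tends to infinity with $M$, and the claim follows.
\end{proof}

When $m\le1$ we need a rate of decay. At $m=1$ it comes from the factor~\eqref{eq:phi}.

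\begin{lemma}\label{lem:super}
\begin{enumerate}
\item If $\lambda=\sqrt2$, then there is $K$ such that $u(T)\le K/\log T$ for all $T>1$.
\item If $\lambda>\sqrt2$, then there are $K,\kappa>0$ such that $u(T)\le KT^{-\kappa}$ for all $T\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f(x):=u(e^x)$ for $x\in\eR$, and
\[
Y:=\log\big((1+A)(1+B)\big),\qquad\beta:=m\,\Pee(A\ge1),\qquad\varepsilon(x):=e^{-\lambda(e^x-1)} .
\]
By Lemma~\ref{lem:rec}, \eqref{eq:psi} and~\eqref{eq:phi}, for $x\ge0$ we have
$f(x)\le\varepsilon(x)+m\,\Ee[(1-f(x)\one_{\{A\ge1\}})f(x-Y)]$. Since $f(x-Y)\ge f(x)$, this gives
\begin{equation}\label{eq:key}
f(x)+\beta f(x)^2\le\varepsilon(x)+m\,\Ee f(x-Y)\qquad(x\ge0).
\end{equation}
Let $x_0\ge0$. Suppose that a function $g\ge0$ satisfies $g\ge1$ on $(-\infty,x_0]$, and satisfies the reverse of~\eqref{eq:key} for $x>x_0$. We claim that $f\le g$. Indeed, $\delta:=\max\{f-g,0\}$ is at most $1$ and vanishes on $(-\infty,x_0]$. Subtracting the two inequalities and using $m\le1$ shows that $\delta(x)\le\Ee\,\delta(x-Y)$ for all $x$. By iteration, $\delta(x)\le\Pee(Y_1+\dots+Y_n<x)$ for independent copies $Y_i$ of $Y$, and this tends to $0$ as $n\to\infty$.

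For (i), we have $m=1$. Take $g(x):=K/\max\{x,K\}$ and $x_0:=K$. Let $x>K$. If $Y\le x/2$, then $g(x-Y)\le K/x+2KY/x^2$. Also $g\le1$ and $\Pee(Y>x/2)\le4\,\Ee Y^2/x^2$. So for large $K$,
\[
\varepsilon(x)+\Ee g(x-Y)-g(x)\le\frac{1+2K\,\Ee Y+4\,\Ee Y^2}{x^2}\le\frac{\beta K^2}{x^2}=\beta g(x)^2 .
\]
For (ii), we have $m<1$, so we can choose $\kappa>0$ with $m\,\Ee e^{\kappa Y}<1$. Take $g(x):=Ke^{-\kappa x}$ and $x_0:=0$, where $K\ge1$ is so large that $(1-m\,\Ee e^{\kappa Y})g(x)\ge\varepsilon(x)$ for all $x\ge0$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}(i)}
Let $\lambda\ge\sqrt2$. By Lemmas~\ref{lem:link} and~\ref{lem:super}, $q(y)=O(y^{-2})$ as $y\to\infty$. Lemma~\ref{lem:summit} then gives $1-\theta(y;1,\lambda)=O(y^{-1/2})$. So $\theta(y;1,\lambda)>0$ for all large $y$, and $c(1,\pi\lambda)>0$ by~\eqref{eq:c}.

Now let $\lambda<\sqrt2$. By Lemmas~\ref{lem:summit}, \ref{lem:link} and~\ref{lem:sub}, $\theta(y;1,\lambda)\le1-u(\infty)^2<1$ for all $y$. It is shown in~\cite[Section 2.1]{FM} that $\Gamma(\Pcal_{1,\lambda})$ has an infinite component with probability $0$ or $1$, and that $\theta(\cdot\,;1,\lambda)\equiv0$ in the first case. In the second case we would have $\theta(y;1,\lambda)\to1$ as $y\to\infty$, because any given point is adjacent to $(0,y)$ for all large $y$. So the first case holds, and $c(1,\pi\lambda)=0$.
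\end{proofof}

\section{The smoothness of $c(\alpha,\nu)$}\label{sec:smooth}

We work with $\bar c(\alpha,\lambda):=c(\alpha,\pi\lambda/\alpha)$, and restrict $\lambda$ to a compact interval $[\lambda_-,\lambda_+]\subseteq(0,\infty)$. Constants may depend on this interval and on the order $k$ of the differences we take.

\subsection{The lines $\alpha=\frac12$ and $\alpha=1$}

We first show that $\bar c$ is very flat where it joins the constant values $1$ and $0$.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item If $\frac12<\alpha\le\frac34$, then $1-\bar c(\alpha,\lambda)\le K\exp\big(-\kappa/(\alpha-\frac12)\big)$.
\item If $\lambda_+<\sqrt2$ and $\frac34\le\alpha<1$, then $\bar c(\alpha,\lambda)\le K\exp\big(-\kappa/\sqrt{1-\alpha}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $e^{(1-\alpha)y}\ge1+y/4$, the bound~\eqref{eq:qeasy} gives $q(y)\le\exp(-2\lambda/(\alpha-\frac12)-2\lambda y)$. Now apply Lemma~\ref{lem:summit}.

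(ii) Fix $\lambda'\in(\lambda_+,\sqrt2)$. Let $M\ge1$ be an integer and let $o=(0,y_0)$ with $y_0\le M$. We first study the component of $o$ in $\Gamma(\Pcal_{1,\lambda'}\cup\{o\})$. For $j=1,\dots,M$ put
\[
h_j:=4jM,\quad x_j:=e^{h_j-M},\quad x_j':=e^{h_j+M},\quad x_j'':=e^{h_j+2M},\quad D_j:=[-x_j',x_j']\times[0,h_j].
\]
Let $E_j$ be the event that $(x_j,h_j)$ is a summit of the graph it forms with the points having $x\in(x_j,x_j'']$, and that the mirror image of this holds for $(-x_j,h_j)$. These events depend on disjoint strips, so they are independent. Each has probability at least $q_+(h_j)^2\ge u(\infty)^2$, with $q_+$ as in the proof of Lemma~\ref{lem:link}. This is positive by Lemma~\ref{lem:sub}. Consider also the following conditions.
\begin{itemize}
\item[(a)] There is no point in $[-x_j,x_j]\times[h_j,\infty)$.
\item[(b)] There are points in both $(x_j,x_j')\times(h_j,\infty)$ and its mirror image.
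\item[(c)] No point with $|x|>x_j''$ is adjacent to any location in $D_j$.
\end{itemize}
Condition (a) fails with probability at most $2\lambda'e^{-M}$, and (b) with probability at most $2\exp(-\lambda'(e^M-1))$. A point violating (c) has $e^{(y+h_j)/2}>|x|/2$. So (c) fails with probability at most $2\lambda'\int_{x_j''}^\infty4e^{h_j}x^{-2}\dd x=8\lambda'e^{-2M}$. Hence, with probability at least $1-Ke^{-\kappa M}$, there is a $j$ for which $E_j$, (a), (b) and (c) all hold.

For such a $j$, the component of $o$ lies in $D_j$. If not, follow a path from $o$ up to its first vertex $p$ outside $D_j$. By (a) and (c) we may assume, using symmetry, that $x_j<x(p)\le x_j''$. Apply~\eqref{eq:dom} to the last edge of the path that crosses the line $x=x_j$. It shows that $(x_j,h_j)$ is connected to $p$ in the graph used to define $E_j$. Either $p$ is higher than $h_j$, or $x(p)>x_j'$ and this component has vertices on both sides of the point given by (b). Both cases contradict $E_j$.

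Now let $M$ be the largest integer with $12M^2(1-\alpha)\le\log(\lambda'/\lambda_+)$; we may assume that $M\ge1$. Then $\lambda e^{-\alpha y}\le\lambda'e^{-y}$ for $y\le12M^2$. So we can couple the processes in such a way that all points of $\Pcal_{\alpha,\lambda}$ of height at most $12M^2$ belong to $\Pcal_{1,\lambda'}$. The expected number of higher points of $\Pcal_{\alpha,\lambda}$ that are adjacent to some location in $D_M$ is at most
\[
\int_{12M^2}^\infty2\big(e^{5M^2}+e^{y/2+2M^2}\big)\lambda_+e^{-3y/4}\dd y\le Ke^{-M^2}.
\]
Therefore $\theta(y_0;\alpha,\lambda)\le Ke^{-\kappa M}$ for $y_0\le M$, and $\bar c\le Ke^{-\kappa M}+e^{-3M/4}$.
\end{proof}

\subsection{Finite differences of $\theta$}

The next lemma bounds the mixed differences of an event that is certified by an empty region. It is a continuum version of a familiar argument with certificates of Boolean functions.

\begin{lemma}\label{lem:cert}
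Let $\mathcal W$ be a family of Borel sets, and let $\Acal$ be the event that a configuration misses at least one $W\in\mathcal W$. Let $(S_i)_{i\in I}$ be finitely many independent Poisson processes with $\Ee|S_i\cap W|\le\eta_i$ for all $W\in\mathcal W$. For a fixed configuration $\omega$, put
\[
\partial_I(\omega):=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\,\one_\Acal\Big(\omega\cup\bigcup_{i\in I'}S_i\Big).
\]
Then $\Ee|\partial_I(\omega)|\le2^{|I|}\,|I|!\,\prod_{i\in I}\eta_i$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. If $\omega\notin\Acal$, then every term vanishes. Otherwise, choose $W\in\mathcal W$ that $\omega$ misses. If no $S_i$ meets $W$, then all the indicators equal $1$ and $\partial_I(\omega)=0$. Moreover, $\partial_I(\omega)=\partial_{I\setminus\{i\}}(\omega\cup S_i)-\partial_{I\setminus\{i\}}(\omega)$ for each $i$. Thus
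\[
|\partial_I(\omega)|\le\sum_{i\in I}\one_{\{S_i\cap W\ne\emptyset\}}\big(|\partial_{I\setminus\{i\}}(\omega\cup S_i)|+|\partial_{I\setminus\{i\}}(\omega)|\big).
\]
In the $i$-th term, condition on $S_i$ and apply the induction hypothesis.
\end{proof}

We now construct the certificates. Fix $o=(0,y_0)$ and a finite set $C\ni o$, and let $x_-$ and $x_+$ be the least and greatest $x$-coordinates in $C$. Let $W(C)$ be the set of all $(x,y)\in\eR\times[0,\infty)$ such that either
\begin{itemize}
\item $x\notin[x_-,x_+]$ and $(x,y)$ is adjacent to a point of $C$; or
\item $x\in[x_-,x_+]$ and $C$ misses at least one of $[x_-,x]\times[y,\infty)$ and $[x,x_+]\times[y,\infty)$.
\end{itemize}

\begin{lemma}\label{lem:W}
Let $\omega$ be a configuration with finitely many points in each vertical strip of bounded width.
\begin{enumerate}
\item If $\omega$ misses $W(C)$, then the component of $o$ in $\Gamma(\omega\cup\{o\})$ is finite.
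\item If $C$ is the component of $o$ in $\Gamma(\omega\cup\{o\})$, then $\omega$ misses $W(C)$.
\item If $(x,y)\in W(C)$, then there is $x_*\in\{x_-,x_+\}$ such that $W(C)$ contains all points that are higher than $y$ and have $x$-coordinate strictly between $x$ and $x_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ be a vertex with $x(p)\in[x_-,x_+]$. Since $p\notin W(C)$, there are points of $C$ at least as high as $p$ both weakly to its left and weakly to its right. By~\eqref{eq:dom}, a neighbour of $p$ outside the strip $[x_-,x_+]\times[0,\infty)$ is adjacent to one of them, and so lies in $W(C)$. Hence no edge leaves the strip.

(ii) Points of $C$, and points of $\omega$ outside the strip, are clearly not in $W(C)$. Any other point of $\omega$ lies between the ends of an edge of $C$ and is adjacent to neither end. By~\eqref{eq:dom} it is lower than both ends, so it is not in $W(C)$.

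(iii) If $x\notin[x_-,x_+]$, take the nearer of $x_-$ and $x_+$. Otherwise take the one on the side that $C$ misses.
\end{proof}

Given a large $H$, call $(\alpha,\lambda)$ \emph{$H$-regular} if $\lambda\in[\lambda_-,\lambda_+]$ and either $\frac12+H^{-1/2}\le\alpha\le1-H^{-1/2}$, or $\alpha=1$ and $\lambda_->\sqrt2$.

\begin{lemma}\label{lem:diff}
Fix $k\ge1$, let $r>0$ be small, and put $H:=r^{-1/16}$. Let $(\alpha_j,\lambda_j)_{j=0}^k$ be either the sequence $(\alpha-jr,\lambda)$ or the sequence $(\alpha,\lambda e^{jr})$, and suppose that all its terms are $H$-regular. Then for all $y_0\le H$,
\[
\Big|\sum_{j=0}^k(-1)^{k-j}\binom kj\theta(y_0;\alpha_j,\lambda_j)\Big|\le Kr^{k/2}.
\]
\end{lemma}

\begin{proof}
Write $\Pcal_j:=\Pcal_{\alpha_j,\lambda_j}$. Its intensity is $\lambda e^{-\alpha y+j\gamma(y)}$, where $\gamma(y)=ry$ or $\gamma(y)=r$. Let $D:=[-e^{2H},e^{2H}]\times[0,H]$. Call a finite set $C$ \emph{thin} if $o\in C\subseteq D$ and
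\[
\min\{|x-x_-|,|x-x_+|\}\le H^2e^{\alpha y}\qquad\text{for all $(x,y)\in W(C)$ with $y\le H^3$.}
\]
Let $\Acal$ be the event that a configuration misses $W(C)$ for some thin $C$. It is a projection of a Borel set, and hence universally measurable.

\smallskip\noindent\emph{Step 1: approximation by $\Acal$.} We claim that for each $j$,
\begin{equation}\label{eq:approx}
\big|1-\theta(y_0;\alpha_j,\lambda_j)-\Pee(\Pcal_j\in\Acal)\big|\le Ke^{-\kappa H}.
\end{equation}
By Lemma~\ref{lem:W}(i) and (ii), it suffices to bound the probability that the component $C$ of $o$ is finite but not thin.

For $y\ge H$ we have $q(y;\alpha_j,\lambda_j)\le Ke^{-\kappa y}$. If $\alpha_j=1$, this follows from Lemma~\ref{lem:link} and Lemma~\ref{lem:super}(ii) applied to $\lambda_-$. Otherwise it follows from~\eqref{eq:qeasy}, because $(1-\alpha_j)y\ge y/\sqrt H\ge\sqrt y$. By Lemma~\ref{lem:summit}, the probability that $C$ is finite and has a vertex higher than $H$ is at most $Ke^{-\kappa H}$. If $C$ has no such vertex but leaves $D$, then $(0,e^{2H})\times(H,\infty)$ or its mirror image is empty. This has probability at most $2\exp(-\lambda_-e^H)$.

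Finally, suppose that $C\subseteq D$ is not thin. By Lemma~\ref{lem:W}(ii) and (iii), there are $y\le H^3$ and an open interval of length $H^2e^{\alpha y}$, with one end in $[-e^{2H},e^{2H}]$, above which $\Pcal_j$ has no point higher than $y$. Put $n:=\lfloor y\rfloor$ and $d_n:=H^2e^{\alpha n}/2$. Then one of the sets
\[
\big(id_n,(i+1)d_n\big)\times(n+1,\infty),\qquad i\in\mathbb Z,\ |i|\le e^{2H}+2,
\]
is empty. Each of them contains at least $\lambda_-H^2/(2e)$ points in expectation. A union bound over $n$ and $i$ gives probability at most $Ke^{-H}$. This proves~\eqref{eq:approx}.

\smallskip\noindent\emph{Step 2: sprinkling.} Write $[k]=\{1,\dots,k\}$. For each non-empty $J\subseteq[k]$, let $S_J$ be a Poisson process with intensity $\lambda e^{-\alpha y}(e^{\gamma(y)}-1)^{|J|}$. Take these to be independent of each other and of $\Pcal_0$. By the binomial theorem, for each $I\subseteq[k]$ the union $\Pcal_I:=\Pcal_0\cup\bigcup_{\emptyset\ne J\subseteq I}S_J$ has the law of $\Pcal_{|I|}$.

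Let $C$ be thin. At a height $y\le H^3$, the horizontal section of $W(C)$ has length at most $4H^2e^{\alpha y}$, and $e^{\gamma(y)}-1\le2rH^3$. At a height $y>H^3$, the section has length at most $4e^{2H+y/2}$, and the intensity of $S_J$ is at most $\lambda_ke^{-\alpha_ky}\le\lambda_+e^{-(1/2+H^{-1/2})y}$. Since $rH^8=r^{1/2}$, we obtain
\begin{equation}\label{eq:eta}
\Ee|S_J\cap W(C)|\le4\lambda_+H^5(2rH^3)^{|J|}+4\lambda_+H^{1/2}e^{2H-H^{5/2}}\le Kr^{|J|/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: inclusion--exclusion.} For a family $\Kcal$ of non-empty subsets of $[k]$, let $\partial_\Kcal$ be the mixed difference of Lemma~\ref{lem:cert} for the processes $(S_J)_{J\in\Kcal}$, with $\omega=\Pcal_0$. By M\"obius inversion, $\one_\Acal(\Pcal_I)$ is the sum of $\partial_\Kcal$ over all families $\Kcal$ with $\bigcup\Kcal\subseteq I$. Therefore
\[
\sum_{I\subseteq[k]}(-1)^{k-|I|}\one_\Acal(\Pcal_I)=\sum_{\Kcal:\ \bigcup\Kcal=[k]}\partial_\Kcal .
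\]
Every family on the right has $\sum_{J\in\Kcal}|J|\ge k$. So $\Ee|\partial_\Kcal|\le Kr^{k/2}$, by Lemma~\ref{lem:cert} and~\eqref{eq:eta}. The left side has expectation $\sum_j(-1)^{k-j}\binom kj\Pee(\Pcal_j\in\Acal)$. The lemma now follows from~\eqref{eq:approx}, since $e^{-\kappa H}=O(r^{k/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii) and (iii)}

At each point of $\{1\}\times[\pi\sqrt2,\infty)$ we have $c>0$ by part (i), while $c=0$ for $\alpha>1$. So $c$ is discontinuous there.

For smoothness we use the coordinates $(\alpha,\log\lambda)$. The function $\bar c$ is constant on $\{\alpha<\frac12\}$ and on $\{\alpha>1\}$. So consider a point off the ray with $\frac12\le\alpha\le1$, and a small box around it. We take the closed box to lie in $\{\alpha<1\}$ if $\alpha<1$, and in $\{\lambda<\sqrt2\}$ if $\alpha=1$. By Lemma~\ref{lem:criterion} in the appendix, it suffices to show that for each $k$, the $k$-th difference of $\bar c$ with step $r$ along either axis is $O(r^{k/2})$, uniformly in the box. Put $H=r^{-1/16}$ and consider the $k+1$ points involved.

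Suppose that one of them has $\alpha<\frac12+H^{-1/2}$. Then for small $r$ all of them have $\alpha<\frac12+2H^{-1/2}$. By Lemma~\ref{lem:flat}(i) and Theorem~\ref{thm:FM}, all $k+1$ values of $\bar c$ are within $Ke^{-\kappa H^{1/2}}$ of $1$. Similarly, suppose that one of them has $\alpha>1-H^{-1/2}$. Then all the values are at most $Ke^{-\kappa H^{1/4}}$, by Lemma~\ref{lem:flat}(ii) and because $\bar c=0$ in the part of the box where $\alpha\ge1$. In both cases the difference is $O(r^{k/2})$.

Otherwise all the points are $H$-regular, and we use the formula $\bar c=\int_0^\infty\theta(y;\alpha,\lambda)\,\alpha e^{-\alpha y}\dd y$. The range $y>H$ contributes $O(e^{-H/2})$. For $y\le H$ and $0\le i\le k$, the $i$-th differences of $\theta(y;\cdot)$ are $O(r^{i/2})$, by Lemma~\ref{lem:diff}. The absolute value of a $(k-i)$-th difference of $\alpha e^{-\alpha y}$ in the parameters has integral $O(r^{k-i})$ over $y$. The Leibniz rule~\eqref{eq:leibniz} now gives the bound $O(r^{k/2})$. This proves (ii).

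For (iii), take $\alpha=1$ and $\lambda_->\sqrt2$. All points are then $H$-regular, and the previous paragraph applies to the differences in $\log\lambda$.\hspace*{\fill}$\blacksquare$

\section{Discussion}

Together with Theorem~\ref{thm:FM}, our results show that $G(N;\alpha,\nu)$ has a giant component precisely when $\alpha<1$, or $\alpha=1$ and $\nu\ge\pi\sqrt2$. They also show that $c$ is differentiable precisely where it is continuous.

We have not determined the height $c(1,\pi\sqrt2)$ of the jump. Nor do we know whether $c$ is real analytic for $\frac12<\alpha<1$; it cannot be analytic across $\alpha=\frac12$ or $\alpha=1$, since it is constant on only one side of these lines. Finally, for $\alpha=1$ it would be interesting to find the order of the largest component when $\nu<\nuc$, and of the second largest when $\nu\ge\nuc$. Kiwi and Mitsche~\cite{KM} proved a polynomial lower bound for the latter.

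\appendix
\section{Smoothness from finite differences}

We include a proof of the standard criterion used in Section~\ref{sec:smooth}. For a coordinate vector $e$ and $r>0$, write $\nabla F(x):=F(x+re)-F(x)$. Induction on $k$ gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
\nabla^k(FG)(x)=\sum_{i=0}^k\binom ki\,\nabla^iF(x)\;\nabla^{k-i}G(x+ire).
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $F$ be a bounded function on an open box in $\eR^d$. Suppose that $\sup|\nabla^kF|=O(r^{k/2})$ as $r\to0$, for every $k\ge1$ and every coordinate direction, where the supremum is over all points at which the difference is defined. Then $F$ is infinitely differentiable.
\end{lemma}

\begin{proof}
The case $k=1$ shows that $F$ is continuous. Let $\chi$ be smooth with compact support in the box, and extend $G:=\chi F$ by zero. By~\eqref{eq:leibniz}, $\|\nabla^kG\|_{L^1}=O(r^{k/2})$. Given a large frequency $\xi$, choose the direction $i$ that maximises $|\xi_i|$, and put $r=\pi/|\xi_i|$. Then
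\[
2^k|\widehat G(\xi)|=|\widehat{\nabla^kG}(\xi)|=O(|\xi|^{-k/2}).
\]
This holds for every $k$, so $G$ is smooth.
\end{proof}

\end{document}
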